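# An elementary proof of the asymptotics of Cauchy biorthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fidalgo, López Lagomasino and Medina Peralta found the ratio asymptotics and the zero distribution of Cauchy biorthogonal polynomials. We give short proofs of both theorems under the original hypotheses. The ratio theorem is proved by classical function theory, without any form of Rakhmanov's theorem. The zero distribution follows from the maximum principle and a linear uniqueness argument.

## 1. Introduction

Let $m\ge2$. For $1\le j\le m$, let $\sigma_j$ be a finite positive Borel measure on $\mathbb R$ with compact infinite support $E_j$, and let $\Delta_j$ be the convex hull of $E_j$. Assume $\Delta_j\cap\Delta_{j+1}=\emptyset$. Non-consecutive intervals may overlap. Put $\Delta_0=\Delta_{m+1}=\emptyset$ and

$$K(x_1,x_m)=\int\!\cdots\!\int\frac{d\sigma_2(x_2)\cdots d\sigma_{m-1}(x_{m-1})}{(x_1-x_2)\cdots(x_{m-1}-x_m)},$$

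with no integration when $m=2$. The *Cauchy biorthogonal polynomials* are the monic polynomials $P_n,Q_n$ of degree $n$ such that

$$\iint P_k(x)K(x,y)Q_n(y)\,d\sigma_1(x)\,d\sigma_m(y)=0\qquad(k\ne n).$$

For a polynomial $p$, define the iterated Cauchy transforms

$$p^{[m]}=p,\qquad p^{[j-1]}=C_jp^{[j]},\qquad\text{where}\quad C_jf(z)=\int\frac{f(x)\,d\sigma_j(x)}{z-x}.$$

The conditions on $Q_n$ say that $Q_n^{[0]}(z)=O(z^{-n-1})$ at infinity. The polynomial $P_n$ is the $Q_n$ of the reversed system $(\sigma_m,\dots,\sigma_1)$.

Write $A_{n,j}=Q_n^{[j]}$. Section 2 shows that $Q_n$ exists and is unique, and that $A_{n,j}$ has exactly $n$ zeros on $\Delta_j$ for $1\le j\le m$. Let $Q_{n,j}$ be the monic polynomial with these zeros, and put $Q_{n,0}=Q_{n,m+1}=1$. Define $P_{n,j}$ in the same way from the reversed system. Thus $Q_{n,m}=Q_n$ and $P_{n,m}=P_n$.

### The theorems

Let $\mathcal R$ be the compact Riemann surface with sheets $\mathcal R_j=\overline{\mathbb C}\setminus(\Delta_j\cup\Delta_{j+1})$, $0\le j\le m$, where $\mathcal R_{j-1}$ and $\mathcal R_j$ are glued crosswise along $\Delta_j$.

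**Theorem A (ratio asymptotics).** *Suppose $\sigma_j'>0$ a.e. on $\Delta_j$ for every $j$. There is a unique conformal map $\psi$ of $\mathcal R$ onto $\overline{\mathbb C}$ whose branches satisfy $\psi_0(\infty)=0$ and $\psi_m(z)=z+O(1)$ at infinity. For $0\le j\le m$,*

$$A_{n+1,j}/A_{n,j}\to\psi_j\quad\text{locally uniformly in }\Omega_j:=\mathbb C\setminus(\Delta_j\cup\Delta_{j+1}).$$

*For $1\le k\le m$, the product $F_k=\psi_k\cdots\psi_m$ is holomorphic in $\mathbb C\setminus\Delta_k$, and locally uniformly there*

$$\lim_{n\to\infty}\frac{Q_{n+1,k}}{Q_{n,k}}=\lim_{n\to\infty}\frac{P_{n+1,m+1-k}}{P_{n,m+1-k}}=\frac{F_k}{F_k'(\infty)}.$$

The last limit is unchanged if $\psi$ is multiplied by a constant, so it agrees with the limit in [FLM].

Let $V^\mu(z)=-\int\log|z-x|\,d\mu(x)$. A measure $\sigma$ is in the class **Reg** if the leading coefficients $\gamma_n$ of its orthonormal polynomials satisfy $\gamma_n^{1/n}\to1/\operatorname{cap}(\operatorname{supp}\sigma)$.

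**Theorem B (zero distribution).** *Suppose every $\sigma_j$ is in **Reg** and every $E_j$ is regular for the Dirichlet problem. Then the normalized zero counting measures of $Q_{n,j}$, and those of $P_{n,m+1-j}$, converge weak-star to a probability measure $\lambda_j$ on $E_j$. These measures solve the vector equilibrium problem*

$$V^{\lambda_j}-\tfrac12V^{\lambda_{j-1}}-\tfrac12V^{\lambda_{j+1}}=\omega_j\quad\text{on }E_j\qquad(1\le j\le m),$$

*where the $\omega_j$ are constants and $V^{\lambda_0}=V^{\lambda_{m+1}}=0$. Moreover,*

$$N_{n,j}:=\Big|\int\frac{Q_{n,j}A_{n,j}}{Q_{n,j-1}}\,d\sigma_j\Big|\quad\text{satisfies}\quad N_{n,j}^{1/(2n)}\to e^{-(\omega_j+\dots+\omega_m)}.$$

### Earlier proofs

Both theorems are due to Fidalgo, López Lagomasino and Medina Peralta [FLM]. Theorem A contains their Theorems 1.2 and 4.2, and Theorem B contains their Theorems 1.1 and 3.4.

Their proof of Theorem A follows Aptekarev, López Lagomasino and Rocha [ALR]. It imports four substantial results:

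1. Rakhmanov's theorem for varying measures [CL];
2. a weak convergence theorem for the squares of the corresponding orthonormal polynomials [CL];
3. relative asymptotics for varying measures, in terms of Szegő functions [BCL];
4. uniqueness for a system of boundary value problems [ALR].

Their proof of Theorem B imports the Gonchar–Rakhmanov theorem on varying weights [GR], in the form given in [FLLS], together with existence and uniqueness theorems for weighted and vector equilibrium problems.

Later papers treat more general multi-indices [L, GLM] and obtain strong asymptotics under the stronger Szegő condition [GL]. To my knowledge, all previous proofs of Theorem A pass through the asymptotic theory of varying measures.

### What is new

The contribution is the proofs, which use none of these imported results and no lemma from [FLM].

For Theorem A we study the ratios $A_{n+1,j}/A_{n,j}$ instead of the ratios of polynomials. They map half-planes into half-planes, so they have subsequential limits. One elementary inequality, (9) below, shows that consecutive limits continue each other across $\Delta_j$. The limits therefore form a meromorphic function on $\mathcal R$ with a single pole, and this determines them. Results 1–4 are bypassed rather than reproved. The argument also works for $m=1$, where it proves Rakhmanov's theorem itself.

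Besides the theorems of a first course in complex analysis and basic measure theory, this proof uses two classical facts [G]. Here $\mathbb C_\pm$ are the open upper and lower half-planes, and $\hat\sigma(z)=\int(z-x)^{-1}d\sigma(x)$.

- A bounded holomorphic function in $\mathbb C_+$ has vertical boundary values a.e. and is their Poisson integral.
- For a finite positive measure $\sigma$ on $\mathbb R$, the limit $\hat\sigma(x+i0)$ exists, is finite, and has imaginary part $-\pi\sigma'(x)$ for a.e. $x$.

Theorem B is proved independently, from two textbook facts stated in Section 5.

**Credit.** The zero counting in Section 2 is standard for Nikishin systems [ALR, FLM]. Lemma 2 is Markov's quadrature argument, as in [GoL]. Proposition 3 is an analogue of the theorem of Breimesser–Pearson and Remling on reflectionless limits [BP, R]. Its proof avoids their value distribution theory. It combines a Bernstein–Szegő (Carmona) type approximation with an inequality suggested by Khrushchev's treatment of Rakhmanov's theorem [K]. The uniqueness step in Section 5 is akin to the contraction argument in [GL], which goes back to Aptekarev.

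## 2. Counting zeros

Zeros are counted with multiplicity.

**Lemma 1.** *Let $f$ be holomorphic near $\Delta_j$, and real and not identically zero on $\Delta_j$. Let $T$ be a real polynomial with no zeros on $\Delta_j$ such that $C_jf/T$ is holomorphic off $\Delta_j$ and is $O(z^{-d-1})$ at infinity. Then, for polynomials $q$,*

$$\frac qT\,C_jf=C_j\Big(\frac{qf}T\Big)\quad(\deg q\le d),\qquad\int\frac{qf}T\,d\sigma_j=0\quad(\deg q<d).\tag{1}$$

*Consequently, if $C_jf$ has at least $d+1$ zeros in $\overline{\mathbb C}\setminus\Delta_j$, then $f$ has at least $d$ sign changes inside $\Delta_j$.*

*Proof.* Both sides of the first identity are holomorphic off $\Delta_j$ and vanish at infinity. Their difference is

$$\int\frac{(q/T)(z)-(q/T)(x)}{z-x}f(x)\,d\sigma_j(x),$$

which is holomorphic near $\Delta_j$. By Liouville's theorem it is zero. If $\deg q<d$, the left side is $O(z^{-2})$, which gives the second identity.

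For the last assertion, form $T$ from finite zeros of $C_jf$; these are symmetric about $\mathbb R$. If $f$ had fewer than $d$ sign changes, take $q$ with simple zeros at them. Then $qf/T$ has constant sign and finitely many zeros on $\Delta_j$. Since $E_j$ is infinite, this contradicts (1). ∎

Let $p\ne0$ be a real polynomial. Let $S_j$ be the number of sign changes of $p^{[j]}$ inside $\Delta_j$. For $j<m$, let $Z_j+1$ be the number of zeros of $p^{[j]}$ in $\overline{\mathbb C}\setminus\Delta_{j+1}$; at least one is at infinity. Put $Z_m=\deg p$. Lemma 1, applied for $j=m,\dots,1$, shows that no $p^{[j]}$ vanishes identically and that

$$Z_0\le S_1\le Z_1\le\dots\le S_m\le Z_m=\deg p.\tag{2}$$

**The polynomials.** By linear algebra, some real $p\ne0$ of degree at most $n$ has $p^{[0]}=O(z^{-n-1})$. For any such $p$ we have $Z_0\ge n$, so every term of (2) equals $n$. In particular $\deg p=n$, so $Q_n$ exists and is unique.

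It also follows that, for $j\ge1$, the finite zeros of $A_{n,j}$ off $\Delta_{j+1}$ are $n$ simple zeros inside $\Delta_j$, while $A_{n,0}$ has no finite zeros off $\Delta_1$. At infinity, $A_{n,0}$ has a zero of exact order $n+1$, and $A_{n,1},\dots,A_{n,m-1}$ have simple zeros.

**The ratios.** Hence $R_{n,j}:=A_{n+1,j}/A_{n,j}$ is holomorphic and zero-free in $\Omega_j$, and

$$zR_{n,0},\ R_{n,1},\ \dots,\ R_{n,m-1},\ R_{n,m}/z\quad\text{are finite and nonzero at infinity.}\tag{3}$$

If $p$ is a nonzero real combination of $Q_n$ and $Q_{n+1}$, every term of (2) is $n$ or $n+1$. So all zeros of $p^{[j]}$ except at most one lie in $\mathbb R\cup\{\infty\}$. Nonreal zeros come in conjugate pairs, so there are none. Taking $p=Q_{n+1}-tQ_n$ with $t\in\mathbb R$ shows that, for $z\in\Omega_j$,

$$R_{n,j}(z)\in\mathbb R\iff z\in\mathbb R.\tag{4}$$

**Orthogonality.** Put $H_{n,j}=Q_{n,j+1}A_{n,j}/Q_{n,j}$, so that $H_{n,m}=1$. For $1\le j\le m$ put $T_{n,j}=Q_{n,j-1}Q_{n,j+1}$. Apply (1) with $f=A_{n,j}$, $T=Q_{n,j-1}$ and $d=n$:

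$$\int qQ_{n,j}\frac{H_{n,j}}{T_{n,j}}\,d\sigma_j=0\quad(\deg q<n),\qquad H_{n,j-1}=C_j\Big(Q_{n,j}^2\frac{H_{n,j}}{T_{n,j}}\Big).\tag{5}$$

The weight $H_{n,j}/T_{n,j}$ has no zeros on $\Delta_j$. Thus $H_{n,j-1}$ is the Cauchy transform of a measure of constant sign and total variation $N_{n,j}$.

Fix an open disc $D_j\supset\Delta_j$, centred on $\mathbb R$, whose closure misses $\Delta_{j-1}\cup\Delta_{j+1}$. For $z\in\overline{D_j}$ and $x\in\Delta_{j+1}$, the quantity $\operatorname{Re}\frac1{z-x}$ has constant sign and is bounded away from zero. Therefore, with $N_{n,m+1}=1$,

$$|H_{n,j}|\asymp N_{n,j+1}\quad\text{on }\overline{D_j}.\tag{6}$$

Here $\asymp$ means that the ratio lies between positive constants independent of $n$.

## 3. Gluing across one interval

Fix $1\le j\le m$ and write $\sigma,\Delta,D,C$ for $\sigma_j,\Delta_j,D_j,C_j$. Put

$$I=\overline D\cap\mathbb R,\qquad a_n=A_{n,j},\qquad e_n=\frac{Ca_n}{a_n}=\frac{A_{n,j-1}}{A_{n,j}}.$$

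**Lemma 2.** *On $I$, the function $e_n$ is positive to the right of $\Delta$ and negative to the left. Also $e_n\to0$ uniformly on $\partial D$.*

*Proof.* Let $b$ be the right endpoint of $I$. Write $Q=Q_{n,j}$, $T=T_{n,j}$, $h=H_{n,j}/H_{n,j}(b)$ and $d\rho=h\,d\sigma$. By (6), $h>0$ on $I$ and $|h|\asymp1$ on $\overline D$. Apply (1) as in (5), with $q=1$ and with $q=Q$:

$$g_n(z):=h(z)e_n(z)=\frac{T(z)}{Q(z)}\int\frac{Q(x)}{T(x)}\frac{d\rho(x)}{z-x}=\frac{T(z)}{Q(z)^2}\int\frac{Q(x)^2}{T(x)}\frac{d\rho(x)}{z-x}.$$

Since $T$ has constant sign on $I$, the last expression gives the signs of $e_n$. It also extends $g_n$ holomorphically to $\overline{\mathbb C}\setminus\Delta$, with $g_n(\infty)=0$ and with $2n+1$ zeros in $\Delta_{j-1}\cup\Delta_{j+1}\cup\{\infty\}$.

By the middle expression,

$$Q(z)(\hat\rho-g_n)(z)=\int\frac{Q(z)T(x)-T(z)Q(x)}{z-x}\,\frac{d\rho(x)}{T(x)}$$

is a polynomial. So $\hat\rho-g_n=\sum_i c_i/(z-x_i)$, where the $x_i$ are the zeros of $Q$. Let $\ell_i(x)=Q(x)/(Q'(x_i)(x-x_i))$. Then

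$$c_i=T(x_i)\int\ell_i\,\frac{d\rho}T=T(x_i)\int\ell_i^2\,\frac{d\rho}T>0.$$

The second equality follows from (5), because $\ell_i^2-\ell_i$ is $Q$ times a polynomial of degree less than $n$.

Since $g_n(b)>0$, we have $\sum c_i/(b-x_i)<\hat\rho(b)$. Hence $\sum c_i$ is bounded independently of $n$, and $(g_n)$ is locally bounded in $\overline{\mathbb C}\setminus\Delta$. The number of zeros of $g_n$ in a fixed compact set tends to infinity. By Hurwitz's theorem, every subsequential limit is zero. ∎

**Proposition 3.** *Suppose $w:=\sigma'>0$ a.e. on $\Delta$. Let $U$ be $\mathbb C_+$ or $\mathbb C_-$. Suppose that, along a subsequence, $R_{n,j}(\mathbb C_+)\subset U$ and*

$$R_{n,j}\to\psi_j,\qquad R_{n,j-1}\to\psi_{j-1}$$

*locally uniformly off $\mathbb R$ in the spherical metric. Then $\psi_j(\mathbb C_+)$ and $\psi_{j-1}(\mathbb C_-)$ lie in the closure of $U$ in $\overline{\mathbb C}$, and*

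$$\psi_j(x+i0)=\psi_{j-1}(x-i0)\quad\text{for a.e. }x\in\Delta.$$

*Proof.* If $f$ is holomorphic near $\overline D$, then so is

$$Lf(z):=f(z)\hat\sigma(z)-Cf(z)=\int\frac{f(z)-f(x)}{z-x}\,d\sigma(x).$$

Fix $\tau\in U$ and put

$$f_n=a_{n+1}-\bar\tau a_n,\qquad f_n^*=a_{n+1}-\tau a_n,\qquad\Pi_n=\frac{Lf_n}{f_n}=\hat\sigma-\frac{Cf_n}{f_n}.$$

**Step 1: $\Pi_n$ is finite and nonreal on $I$.** We claim that for $x_0\in I$ the real vectors $(a_n,La_n)(x_0)$ and $(a_{n+1},La_{n+1})(x_0)$ are linearly independent.

Otherwise some nontrivial real combination $f$ of $a_n$ and $a_{n+1}$ has $f(x_0)=Lf(x_0)=0$. Put $g(z)=f(z)/(z-x_0)$. Then $\int g\,d\sigma=Lf(x_0)=0$, and so $Cg=Cf/(z-x_0)$. By Section 2, $Cf$ has at least $n+1$ zeros in $\Delta_{j-1}\cup\{\infty\}$. Thus $Cg$ has at least $n+2$, and by Lemma 1, $g$ has at least $n+1$ zeros on $\Delta$. Then $f$ has at least $n+2$ zeros on $I$, contradicting (2).

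The claim shows that $f_n(x_0)\ne0$, and that $\Pi_n(x_0)$ is the image of $\bar\tau$ under a real Möbius transformation. So it is nonreal.

**Step 2: the densities $v_n=-\frac1\pi\operatorname{Im}\Pi_n$ on $I$ approximate $\sigma$.** In $\mathbb C_+$ we have $|R_{n,j}-\bar\tau|\ge|\operatorname{Im}\tau|$. Together with Step 1, this shows that $\Pi_n$ is holomorphic on the closed upper half of $D$. On the upper semicircle $\gamma\subset\partial D$, Lemma 2 gives

$$\hat\sigma-\Pi_n=e_{n+1}+\frac{\bar\tau\,(e_{n+1}-e_n)}{R_{n,j}-\bar\tau}\to0\quad\text{uniformly.}$$

Orient $\gamma$ counterclockwise. For a real polynomial $\phi$, Cauchy's theorem yields

$$\int_I\phi v_n\,dx=\frac1\pi\operatorname{Im}\int_\gamma\phi\Pi_n\,dz\longrightarrow\frac1\pi\operatorname{Im}\int_\gamma\phi\hat\sigma\,dz=\frac1{2\pi i}\oint_{\partial D}\phi\hat\sigma\,dz=\int\phi\,d\sigma.$$

By Step 1, $v_n$ has constant sign on $I$. Taking $\phi=1$ shows that $v_n>0$ for large $n$, and we consider only such $n$. By Weierstrass's approximation theorem,

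$$v_n\,dx\to d\sigma\quad\text{weak-star on }I.\tag{7}$$

**Step 3: the inequality.** The map $\kappa_\tau(u)=(u-\tau)/(u-\bar\tau)$ sends $U$ onto the unit disc. For $z\in\mathbb C_+$ define

$$\zeta_n(z)=\kappa_\tau(R_{n,j}(z))\;\overline{\kappa_\tau(R_{n,j-1}(\bar z))}=\frac{f_n^*(z)}{f_n(z)}\cdot\frac{Cf_n(z)}{Cf_n^*(z)}.$$

Let $s=\hat\sigma(x+i0)$. For a.e. $x\in\Delta$, the boundary values of $Cf_n/f_n$ and $Cf_n^*/f_n^*$ are $s-\Pi_n(x)$ and $s-\overline{\Pi_n(x)}$. Hence

$$\zeta_n(x+i0)=\frac{s-\Pi_n(x)}{s-\overline{\Pi_n(x)}}.\tag{8}$$

Both $s$ and $\Pi_n(x)$ lie in $\mathbb C_-$, so (8) has modulus less than 1. The first factor of $\zeta_n$ has modulus 1 on $I$. Therefore the second factor has modulus less than 1 somewhere in $\mathbb C_+$. By (4), this forces $R_{n,j-1}(\mathbb C_-)\subset U$. This proves the assertion about ranges, and shows that $\zeta_n$ is holomorphic with $|\zeta_n|<1$ in $\mathbb C_+$.

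Since $\operatorname{Im}s=-\pi w$ and $\operatorname{Im}\Pi_n=-\pi v_n$, formula (8) gives

$$|1-\zeta_n|=\frac{2\pi v_n}{|s-\overline{\Pi_n}|}\le\frac{2v_n}{w+v_n}.$$

Consequently, a.e. on $\Delta$,

$$w\,(1-2\operatorname{Re}\zeta_n)\le w\,|1-\zeta_n|^2\le\frac{4wv_n^2}{(w+v_n)^2}\le v_n.\tag{9}$$

**Step 4: the limit.** The $\zeta_n$ are uniformly bounded and converge pointwise in $\mathbb C_+$ to

$$\zeta(z)=\kappa_\tau(\psi_j(z))\,\overline{\kappa_\tau(\psi_{j-1}(\bar z))}.$$

Their boundary values converge weak-star in $L^\infty(\mathbb R)$ to those of $\zeta$, because every cluster point has Poisson integral $\zeta$. By (7) and (9),

$$w\,(1-2\operatorname{Re}\zeta)\,dx\le d\sigma.$$

Comparing absolutely continuous parts gives $w\operatorname{Re}\zeta\ge0$. Since $w>0$, we get $\operatorname{Re}\zeta\ge0$ a.e. on $\Delta$.

The limits $\alpha=\psi_j(x+i0)$ and $\beta=\psi_{j-1}(x-i0)$ exist a.e. in the closure of $U$, since composition with $\kappa_\tau$ makes both functions bounded. Let $\tau$ run through a countable dense subset of $U$ and use continuity in $\tau$. For a.e. $x\in\Delta$ we obtain

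$$\operatorname{Re}\big(\kappa_\tau(\alpha)\overline{\kappa_\tau(\beta)}\big)\ge0\quad\text{for all }\tau\in U.$$

If $\alpha\ne\beta$, choose $\tau$ strictly between them on the hyperbolic geodesic of $U$ that joins them. Then $\kappa_\tau(\alpha)$ and $\kappa_\tau(\beta)$ lie on a diameter, on opposite sides of $0$, so the product is negative. Hence $\alpha=\beta$. ∎

## 4. Proof of Theorem A

**Compactness.** By (4), $R_{n,j}$ omits $\mathbb R$ in $\mathbb C_\pm$. In a disc contained in $\Omega_j$ and centred on $\mathbb R$, it is real only on the diameter, where it has constant sign. So there it omits $[0,\infty)$ or $(-\infty,0]$.

By Montel's theorem, every subsequence has a further subsequence along which $R_{n,j}\to\psi_j$ locally uniformly in $\Omega_j$, in the spherical metric, for all $j$. We may assume that the sign of $\operatorname{Im}R_{n,j}$ in $\mathbb C_+$ does not depend on $n$. We show that these limits are the branches in the theorem.

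By Hurwitz's theorem, each $\psi_j$ is holomorphic and zero-free, or is identically $0$ or $\infty$. In the first case the maximum principle extends the convergence of the corresponding function in (3) to infinity, so $\psi_j$ inherits (3). The zero-free function $R_{n,m}/z$ equals 1 at infinity, so it cannot tend to $0$ or $\infty$ on a large circle. Hence $\psi_m(z)=z+O(1)$. In particular $\psi_m$ is nonconstant.

**Continuation across the cuts.** Suppose that $j\ge1$ and $\psi_j$ is nonconstant. Take $U$ and $\kappa_\tau$ as in Proposition 3. The functions $\kappa_\tau\circ\psi_j$ in $\mathbb C_+$ and $\kappa_\tau\circ\psi_{j-1}$ in $\mathbb C_-$ are bounded by 1 and have the same boundary values a.e. on $\Delta_j$. By dominated convergence and Morera's theorem, they continue each other across the interior of $\Delta_j$.

The resulting function is nonconstant, so its modulus is less than 1. Thus $\psi_{j-1}$ is nonconstant, and it continues $\psi_j$ holomorphically, with nonreal values on the cut. Complex conjugation gives the same for the other bank.

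By downward induction on $j$, the $\psi_j$ form one meromorphic function $\psi$ on $\mathcal R$ minus its branch points. Its only pole is the simple pole at infinity on $\mathcal R_m$, and $\psi_0(\infty)=0$.

**The branch points.** Consider a small punctured neighbourhood of a branch point joining $\mathcal R_{j-1}$ and $\mathcal R_j$. There $\psi$ is real only on two real segments outside $\Delta_j$, one on each sheet. On these segments it does not vanish, and by Lemma 2,

$$\psi_{j-1}/\psi_j=\lim e_{n+1}/e_n\ge0.$$

So $\psi$ has the same sign on both, and it omits $[0,\infty)$ or $(-\infty,0]$. A branch of $\sqrt{\pm\psi}$ then has positive real part, so the singularity is removable.

**Identification.** Thus $\psi$ is meromorphic on the compact surface $\mathcal R$ and has exactly one pole, which is simple. It is therefore a conformal map onto $\overline{\mathbb C}$. The difference of two conformal maps with the stated normalization is holomorphic on $\mathcal R$ and vanishes at infinity on $\mathcal R_0$, so it is zero. Hence $\psi$ does not depend on the subsequence, and $R_{n,j}\to\psi_j$ along the full sequence.

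**The polynomials.** Crossing $\mathbb R$ outside $\Delta_k$ only permutes the sheets $\mathcal R_k,\dots,\mathcal R_m$, and $\psi$ is finite and nonzero over $\mathbb C$. So $F_k$ is holomorphic and zero-free in $\mathbb C\setminus\Delta_k$, with a simple pole at infinity. In the same way $\psi_0\cdots\psi_m$ is holomorphic on the whole sphere, hence constant. Put $F_{m+1}=1$ and

$$u_n=\frac{Q_{n+1,k}}{Q_{n,k}}\cdot\frac{F_k'(\infty)}{F_k}.$$

This function is holomorphic and zero-free in the simply connected domain $\overline{\mathbb C}\setminus\Delta_k$, with $u_n(\infty)=1$. Since $\psi_k=F_k/F_{k+1}$, the quotient $R_{n,k}/\psi_k$ is $u_n$ times a function holomorphic and zero-free in $D_k$. Let $\Gamma\subset D_k$ be a positively oriented simple contour around $\Delta_k$. For large $n$ and $z$ outside $\Gamma$, Cauchy's formula gives

$$\log u_n(z)=\frac1{2\pi i}\oint_\Gamma\log\frac{R_{n,k}(t)}{\psi_k(t)}\,\frac{dt}{z-t}.$$

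Hence $u_n\to1$ locally uniformly off $\Delta_k$, which is the assertion for $Q_{n,k}$.

The reversed system has the same surface with the sheets numbered backwards, and its conformal map is a constant multiple of $1/\psi$. Its product with index $m+1-k$ is thus a constant multiple of $1/(\psi_0\cdots\psi_{k-1})$, hence of $F_k$. This proves the assertion for $P_{n,m+1-k}$. ∎

## 5. Proof of Theorem B

We use two standard facts about a regular compact set $E\subset\mathbb R$.

* **The Bernstein–Markov form of the hypothesis** [StT, Theorem 3.2.3]. A measure $\sigma$ with support $E$ is in **Reg** if and only if $\max_E|p|\le e^{o(n)}\|p\|_{L^2(\sigma)}$, uniformly over polynomials of degree at most $n$.
* **Balayage** [SaT, §II.4]. Let $\mu$ be a probability measure with compact support in $\mathbb C\setminus E$, or let $\mu=\delta_\infty$ with the convention $V^{\delta_\infty}=0$. Let $B_E\mu$ be the $\mu$-average of the harmonic measures of $\overline{\mathbb C}\setminus E$. It is a probability measure on $E$. Its potential is continuous in $\mathbb C$ and differs from $V^\mu$ by a constant on $E$.

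Being an average of probability measures, $B_E$ is linear and does not increase total variation.

Take any subsequence along which the normalized zero counting measures of $Q_{n,j}$ converge for every $j$. Call the limits $\mu_j$; they are probability measures on $\Delta_j$. Put $\mu_0=\mu_{m+1}=\delta_\infty$. We show that

$$\mu_j=\tfrac12B_{E_j}(\mu_{j-1}+\mu_{j+1})\qquad(1\le j\le m).\tag{10}$$

Fix $j$ and let $\nu$ be the right side of (10). There is a constant $\omega$ such that, uniformly on $E_j$,

$$|T_{n,j}|^{-1/(2n)}\to W:=\exp\big(\tfrac12V^{\mu_{j-1}}+\tfrac12V^{\mu_{j+1}}\big)=\exp(V^\nu-\omega).$$

For $p\ne0$ of degree at most $n$, put

$$\|p\|_n^2=\int\frac{|p|^2}{|T_{n,j}|}\,d\sigma_j,\qquad M_n(p)=\max_{E_j}\Big(\frac1n\log|p|+V^\nu\Big).$$

Then, uniformly in $p$,

$$\tfrac1n\log\|p\|_n=M_n(p)-\omega+o(1).\tag{11}$$

The inequality $\le$ is immediate. For the other, fix $\varepsilon>0$ and a real polynomial $r$ with $e^{-\varepsilon}\le r/W\le e^\varepsilon$ on $E_j$. The Bernstein–Markov inequality for $pr^n$, which has degree $O(n)$, gives $\max_{E_j}|p|W^n\le e^{2\varepsilon n+o(n)}\|p\|_n$.

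Choose monic polynomials $p_n$ of degree $n$, with zeros in $\Delta_j$, whose normalized zero counting measures tend to $\nu$. If $x_n\to x$, upper semicontinuity of $\log|x-t|$ gives $\limsup\frac1n\log|p_n(x_n)|\le-V^\nu(x)$. Since $V^\nu$ is continuous, $\limsup M_n(p_n)\le0$.

By (5), $Q_{n,j}$ minimizes $\int|p|^2|H_{n,j}/T_{n,j}|\,d\sigma_j$ among monic polynomials of degree $n$. So (6) gives $\|Q_{n,j}\|_n\le\text{const}\cdot\|p_n\|_n$. By (11), $\limsup M_n(Q_{n,j})\le0$.

The function $\frac1n\log|Q_{n,j}|+V^\nu$ is subharmonic in $\overline{\mathbb C}\setminus E_j$ and vanishes at infinity. By the maximum principle it is everywhere at most $M_n(Q_{n,j})$. It follows that

$$M_n(Q_{n,j})\to0,\qquad V^\nu-V^{\mu_j}\le0\quad\text{off }\Delta_j.\tag{12}$$

But $V^\nu-V^{\mu_j}$ is harmonic in $\overline{\mathbb C}\setminus\Delta_j$ and vanishes at infinity, so it is identically zero there. Expanding at infinity shows that $\nu$ and $\mu_j$ have the same moments. This proves (10).

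If $(\tilde\mu_j)$ is another subsequential limit, then by (10) the total variation distances $d_j=\|\mu_j-\tilde\mu_j\|$ satisfy

$$2d_j\le d_{j-1}+d_{j+1},\qquad d_0=d_{m+1}=0.$$

A nonnegative convex sequence that vanishes at both ends is zero. So the full sequences converge, to measures $\lambda_j$ satisfying (10). Taking potentials in (10) gives the equilibrium equations, with $\omega_j$ equal to the constant $\omega$ above.

The same estimate shows that (10) has only one solution. The system is invariant under reversing the order of the sets $E_j$, so the assertion for $P_{n,m+1-j}$ follows.

Finally, (11) and (12) give $\|Q_{n,j}\|_n^{1/n}\to e^{-\omega_j}$, and (6) gives $N_{n,j}\asymp N_{n,j+1}\|Q_{n,j}\|_n^2$. Downward induction on $j$ gives the limit of $N_{n,j}^{1/(2n)}$. ∎

## References

[ALR] A. I. Aptekarev, G. López Lagomasino, I. A. Rocha, *Ratio asymptotics of Hermite–Padé polynomials for Nikishin systems*, Sb. Math. 196 (2005), 1089–1107.

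[BCL] D. Barrios Rolanía, B. de la Calle Ysern, G. López Lagomasino, *Ratio and relative asymptotics of polynomials orthogonal with respect to varying Denisov-type measures*, J. Approx. Theory 139 (2006), 223–256.

[BP] S. V. Breimesser, D. B. Pearson, *Asymptotic value distribution for solutions of the Schrödinger equation*, Math. Phys. Anal. Geom. 3 (2000), 385–403.

[CL] B. de la Calle Ysern, G. López Lagomasino, *Weak convergence of varying measures and Hermite–Padé orthogonal polynomials*, Constr. Approx. 15 (1999), 553–575.

[FLLS] U. Fidalgo Prieto, A. López García, G. López Lagomasino, V. N. Sorokin, *Mixed type multiple orthogonal polynomials for two Nikishin systems*, Constr. Approx. 32 (2010), 255–306.

[FLM] U. Fidalgo, G. López Lagomasino, S. Medina Peralta, *Asymptotic of Cauchy biorthogonal polynomials*, Mediterr. J. Math. 17 (2020), Article 22. Theorem numbers refer to arXiv:1904.00126.

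[G] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[GL] L. G. González Ricardo, G. López Lagomasino, *Strong asymptotics of multi-level Hermite–Padé polynomials*, arXiv:2207.08308.

[GLM] L. G. González Ricardo, G. López Lagomasino, S. Medina Peralta, *On the convergence of multi-level Hermite–Padé approximants*, arXiv:2106.11370.

[GoL] A. A. Gonchar, G. López Lagomasino, *On Markov's theorem for multipoint Padé approximants*, Mat. Sb. 105 (1978), 512–524.

[GR] A. A. Gonchar, E. A. Rakhmanov, *Equilibrium measure and the distribution of zeros of extremal polynomials*, Mat. Sb. 125 (1984), 117–127.

[K] S. Khrushchev, *Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\mathbb T)$*, J. Approx. Theory 108 (2001), 161–248.

[L] V. G. Lysov, *Mixed type Hermite–Padé approximants for a Nikishin system*, Proc. Steklov Inst. Math. 311 (2020), 199–213.

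[R] C. Remling, *The absolutely continuous spectrum of Jacobi matrices*, Ann. of Math. 174 (2011), 125–171.

[SaT] E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

[StT] H. Stahl, V. Totik, *General Orthogonal Polynomials*, Cambridge University Press, 1992.
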